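\documentclass[leqno,12pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb R}
\newcommand{\bN}{\mathbb N}
\newcommand{\e}{\mathbb E}
\newcommand{\p}{\mathbb P}
\newcommand{\he}{\widehat{\mathbb E}}
\newcommand{\hp}{\widehat{\mathbb P}}
\newcommand{\ee}{\mathrm e}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ind}{\mathbf 1}
\newcommand{\cT}{\mathcal T}

\title{Survival at the Critical Barrier for\\ the Branching Random Walk with Absorption}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a branching random walk in the boundary case, kill every individual of generation $n$ born above $\varphi(n)$. Jaffuel found the critical constant $a_c$ for the barriers $\varphi(n)=an^{1/3}$. He left open the case $a=a_c$ and the problem of finding a criterion for general barriers. We prove survival at $a=a_c$ under an $L\log^2L\log\log L$ condition, in which the power of $\log\log L$ cannot be lowered. Under an $L\log^3L$ condition, we give a necessary and sufficient condition for survival below any nondecreasing barrier that is $o((n\log n)^{1/3})$. We also show that the critical barrier is
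\[
a_cn^{1/3}\Big(1-\frac1{(\log n)^2}-\frac1{(\log n\,\log\log n)^2}-\cdots\Big),
\]
with a sharp constant at every order. The same expansion holds for branching Brownian motion, where it gives the missing converse to a theorem of Roberts.
\end{abstract}

\section{Introduction}

A branching random walk on $\R$ starts from one individual at the origin. Each individual has children whose displacements from her form an independent copy of a point process $\Xi$. Let $\cT$ be the genealogical tree. For $u\in\cT$, let $|u|$ be her generation, $u_i$ her ancestor in generation $i$, $\xi_u$ her displacement and $V(u)=\sum_{i=1}^{|u|}\xi_{u_i}$ her position. We identify $\Xi$ with $\{\xi_u,|u|=1\}$, and write $\mu$ for its intensity and $N$ for its number of points. The set of infinite paths from the root is $\cT_\infty$.

Throughout, $\e[N]<\infty$ and the walk is in the boundary case with finite variance:
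\begin{equation}\label{boundary}
\e\Big[\sum_{|u|=1}\ee^{-\xi_u}\Big]=1,\qquad
\e\Big[\sum_{|u|=1}\xi_u\ee^{-\xi_u}\Big]=0,\qquad
\sigma^2:=\e\Big[\sum_{|u|=1}\xi_u^2\ee^{-\xi_u}\Big]\in(0,\infty).
\end{equation}
The reduction of other walks to this case is discussed in \cite{Jaf}. We set
\[
\kappa:=\frac{\pi^2\sigma^2}{2},\qquad b:=(6\kappa)^{1/3},\qquad a_c:=\frac{3b}{2}=\frac32(3\pi^2\sigma^2)^{1/3}.
\]

A \emph{barrier} is a function $\varphi:\bN=\{0,1,\dots\}\to[0,\infty)$. If the individuals born above it are killed, the process survives with probability
\[
p(\varphi):=\p\big(\exists u\in\cT_\infty,\ \forall i\ge1,\ V(u_i)\le\varphi(i)\big).
\]
We write $p_a$ for this probability when $\varphi(n)=an^{1/3}$.

The model is due to Biggins et al.\ \cite{BLSW}, who settled the case of linear barriers. Kesten \cite{Kes} had studied its Brownian version. Finer estimates for linear barriers are in \cite{AJ,BG,DS,GHS}. The transition from extinction to survival was located by Jaffuel.

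\begin{theorem}[Jaffuel \cite{Jaf}]\label{thm_jaffuel}
Assume that $\e[N^{1+\delta}]$ and $\e[\sum_{|u|=1}\ee^{-(1+\delta)\xi_u}]$ are finite for some $\delta>0$. Then $p_a=0$ for $a<a_c$, and $p_a>0$ for $a>a_c$.
\end{theorem}

This has been extended to stable spines by Liu and Zhang \cite{LZ} and to random environments by Lv and Hong \cite{LH}. Mallein \cite{Mal1,Mal2} obtained estimates on the scale $n^{1/3}$ under weak moment conditions. These works concern the leading order. The only result we know at $a=a_c$ is for standard binary branching Brownian motion. For that process, let $\nu(g)$ be the probability that some line of descent stays strictly above the curve $g$ at all times. The analogue of $a_c$ is $A_c=3^{4/3}\pi^{2/3}2^{-7/6}$.

\begin{theorem}[Roberts \cite{Rob}]\label{thm_roberts}
If $g(t)=\sqrt2\,t-A_ct^{1/3}+A_ct^{1/3}/\log^2(t+\ee)-1$, then $\nu(g)>0$.
\end{theorem}

Roberts notes that the only known converse is Jaffuel's, and that a finer one appears difficult.

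Our purpose is to decide the case $a=a_c$ for branching random walks, and then to find exactly where extinction begins. With $W:=\sum_{|u|=1}\ee^{-\xi_u}$, we use one of the two conditions
\begin{align}
\e\big[W(\log_+W)^2\log_+\log_+W\big]&<\infty,\label{H2}\\
\e\big[W(\log_+W)^3\big]&<\infty.\label{H3}
\end{align}
Both are weaker than the assumptions of Theorem \ref{thm_jaffuel}, under which H\"older's inequality gives $W$ a moment of some order greater than $1$.

\begin{theorem}[the critical value]\label{thm_critical}
\textup{(i)} Under \eqref{H2}, $p_a>0$ if and only if $a\ge a_c$.

\textup{(ii)} There is a branching random walk satisfying \eqref{boundary}, with i.i.d.\ Gaussian displacements, $\e[N]<\infty$, and $\e[W(\log_+W)^2(\log_+\log_+W)^\alpha]<\infty$ for all $\alpha\in(0,1)$, for which $p_a>0$ if and only if $a>a_c$.
\end{theorem}

To go beyond the first order, define for large $s$ the functions $\Pi_1(s)=s$ and $\Pi_{j+1}(s)=s\,\Pi_j(\log s)$. Thus $\Pi_2(s)=s\log s$, $\Pi_3(s)=s\log s\log\log s$, and so on. For $k\ge1$, $\gamma\in\R$ and large $t$, put
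\[
Q_{k,\gamma}:=\sum_{j=1}^{k-1}\frac1{\Pi_j^2}+\frac{\gamma}{\Pi_k^2},
\qquad
f_{k,\gamma}(t):=a_ct^{1/3}\big(1-Q_{k,\gamma}(\log t)\big).
\]

\begin{theorem}[the critical barrier]\label{thm_expansion}
Assume \eqref{H3}. Let $k\ge1$ and $\gamma\in\R$, and let $\varphi$ be a barrier such that
\begin{equation}\label{expansion}
\varphi(n)=f_{k,\gamma}(n)+O\big(n^{1/3}/\log^3n\big).
\end{equation}
Then $p(\varphi)>0$ if and only if $\gamma\le1$.
\end{theorem}

For instance, a barrier equal to $a_cn^{1/3}-cn^{1/3}/\log^2n$ for large $n$ allows survival exactly when $c\le a_c$.

\begin{corollary}\label{cor_bbm}
Let $g:[0,\infty)\to\R$ be continuous, with $g(0)<0$ and
\[
g(t)=\sqrt2\,t-A_ct^{1/3}\big(1-Q_{k,\gamma}(\log t)\big)+O\big(t^{1/3}/\log^3t\big).
\]
Then $\nu(g)>0$ if and only if $\gamma\le1$.
\end{corollary}

So the coefficient of $t^{1/3}/\log^2t$ in Theorem \ref{thm_roberts} is optimal, and the curve can still be raised at each of the subsequent orders.

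\subsection{A criterion for general barriers}

Call a function $f:\bN\to\R$ \emph{viable} if there are positive numbers $(\ell_n)_{n\in\bN}$ such that
\begin{equation}\label{viable}
\sup_{n\in\bN}\Big(\ell_n+\kappa\sum_{i<n}\frac1{\ell_i^2}-f(n)\Big)<\infty.
\end{equation}
By Lemma \ref{lem_viable}(i), this holds if and only if the recursion
\[
\ell_{n+1}=\ell_n+f(n+1)-f(n)-\frac{\kappa}{\ell_n^2}
\]
stays positive forever when $\ell_0$ is large enough.

\begin{theorem}\label{thm_general}
Assume \eqref{H3}, and let $\varphi$ be a nondecreasing barrier with $\varphi(n)=o((n\log n)^{1/3})$. Then $p(\varphi)>0$ if and only if $\varphi$ is viable.
\end{theorem}

No smoothness is required, and $\varphi(n)/n^{1/3}$ need not converge. Within this class of barriers, survival depends on the reproduction law only through $\sigma^2$. The theorem follows from two propositions, each of which uses only one of the two assumptions on $\varphi$.

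\begin{proposition}[necessary condition]\label{prop_necessary}
Assume \eqref{H3}, and let $\varphi$ be any barrier with $p(\varphi)>0$. Then $n\mapsto\varphi(n)+2\log(n+1)$ is viable. If $\varphi(n)=o((n\log n)^{1/3})$, then $\varphi$ itself is viable.
\end{proposition}

\begin{proposition}[sufficient condition]\label{prop_sufficient}
Assume \eqref{H3}. If a barrier $\varphi$ is nondecreasing and viable, then $p(\varphi)>0$.
\end{proposition}

For nondecreasing barriers of unrestricted growth, the two conditions differ by the term $2\log(n+1)$. We do not claim an exact criterion for those barriers, or for arbitrary non-monotone ones.

\subsection{About the proofs}

Theorem \ref{thm_jaffuel} rests on Mogul'skii's small deviation estimate \cite{Mog}. Its error factor $\ee^{o(n^{1/3})}$ is too large for our purpose. For extinction, we replace it by a one-step $L^2$ inequality. For survival, we construct a subsolution of the nonlinear recursion satisfied by the survival probability. Under \eqref{H3}, this construction loses only a bounded amount in the height of the barrier.

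Several ingredients come from earlier work. The splitting along a second barrier and the equation $\ell'=\varphi'-\kappa/\ell^2$ are taken from Jaffuel \cite{Jaf}, who builds on Kesten \cite{Kes}. The width $bt^{1/3}(1+1/\log t)$ appears in Roberts \cite{Rob}. B\'erard and Gou\'er\'e \cite{BG} used sub- and supersolutions for linear barriers, with binary branching and bounded steps, and the damped sine profile goes back to Brunet and Derrida \cite{BD}. The iterated logarithms are those of the classical non-oscillation criteria for second order differential equations; see Hille \cite{Hil}. The influence of very large families on the scale $n^{1/3}$, which drives Theorem \ref{thm_critical}(ii), was studied by Mallein \cite{Mal2}.

Section \ref{sec_prelim} collects the tools. Section \ref{sec_upper} proves Proposition \ref{prop_necessary} and the extinction statements of Theorems \ref{thm_critical}(i) and \ref{thm_expansion}. Section \ref{sec_lower} proves Proposition \ref{prop_sufficient} and the survival statements. Section \ref{sec_example} constructs the example of Theorem \ref{thm_critical}(ii). Corollary \ref{cor_bbm} is deduced in Appendix \ref{app_bbm}.

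\section{Preliminaries}\label{sec_prelim}

We write $x_+=\max(x,0)$ and $x_-=\max(-x,0)$.

\subsection{The associated random walk}

By \eqref{boundary}, we can define a probability $\hp$ for a pair $(X,\Xi)$ by
\begin{equation}\label{tilt}
\he[f(X,\Xi)]=\e\Big[\sum_{|u|=1}\ee^{-\xi_u}f(\xi_u,\Xi)\Big],\qquad f\ge0\text{ measurable}.
\end{equation}
The variable $X$ is centered with variance $\sigma^2$. Let $X_1,X_2,\dots$ be independent copies of $X$, and $S_n=X_1+\dots+X_n$. Iterating \eqref{tilt} gives the many-to-one formula (see \cite{BK}): for measurable $f\ge0$,
\begin{equation}\label{m21}
\e\Big[\sum_{|u|=n}f(V(u_1),\dots,V(u_n))\Big]=\he\big[\ee^{S_n}f(S_1,\dots,S_n)\big].
\end{equation}
Our moment conditions will be used through the variable
\[
Z:=1+|X|+\log_+W_*,\qquad\text{where}\quad W_*:=\sum_{|u|=1}\big(1+(\xi_u)_+\big)\ee^{-\xi_u}.
\]

\begin{lemma}\label{lem_Z}
If $\e[W(\log_+W)^2]<\infty$, then $\he[Z^2]<\infty$. Condition \eqref{H2} implies $\he[Z^2\log Z]<\infty$, and \eqref{H3} implies $\he[Z^3]<\infty$.
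\end{lemma}

\begin{proof}
Under $\hp$ we have $\ee^{-X}\le W\le W_*$, so
\[
Z\le1+X_++\log(W_*/W)+2\log_+W.
\]
The variables $X_+$ and $\log(W_*/W)$ have exponential moments, since $\he[\ee^X]=\e[N]$ and $\he[W_*/W]=\e[W_*]=1+\he[X_+]$. For the last term, use $\he[f(W)]=\e[Wf(W)]$.
\end{proof}

\subsection{An $L^2$ estimate}

Let $Tf(x):=\he[f(x-X)]$. This operator moves a density forward by one step of the walk. We write $\|\cdot\|$ for the norm of $L^2(\R)$.

\begin{lemma}\label{lem_L2}
Let $0<\kappa'<\kappa$. If $\he[|X|^3]<\infty$, the value $\kappa'=\kappa$ is also allowed. There is $D>0$ such that, whenever $f\in L^2(\R)$ vanishes outside an interval of length $L$,
\[
\|Tf\|\le\exp\Big(-\frac{\kappa'}{(L+D)^2}\Big)\|f\|.
\]
\end{lemma}

\begin{proof}
With $Y=|X_1-X_2|$, we have $\|Tf\|^2=\he\int f(x)f(x+Y)\dd x$. Fix $y>0$. A progression $x+y\mathbb Z$ meets the interval in $m\le L/y+1$ consecutive points. The adjacency matrix of a path with $m$ vertices has largest eigenvalue $2\cos(\pi/(m+1))$. Therefore
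\[
\sum_{i\in\mathbb Z}f(x+iy)f(x+(i+1)y)\le c(y/L)\sum_{i\in\mathbb Z}f(x+iy)^2,
\qquad c(t):=\cos\frac{\pi t}{1+2t}.
\]
Integrating over $x\in[0,y)$ gives $\int f(x)f(x+y)\dd x\le c(y/L)\|f\|^2$, which also holds for $y=0$. Hence $\|Tf\|^2\le\he[c(Y/L)]\,\|f\|^2$.

We have $c\le1$, $\,1-c(t)=\pi^2t^2/2+O(t^3)$ uniformly in $t\ge0$, and $\pi^2\he[Y^2]/2=2\kappa$. If $\kappa'<\kappa$, Fatou's lemma gives $\he[c(Y/L)]\le1-2\kappa'/L^2$ for large $L$. If $\he[|X|^3]<\infty$, there is $C>0$ such that
\[
\he[c(Y/L)]\le1-\frac{2\kappa}{L^2}+\frac C{L^3}\le1-\frac{2\kappa}{(L+d)^2}
\qquad\text{for }L\ge d:=C/\kappa,
\]
because $L^{-2}-(L+d)^{-2}\ge d/(2L^3)$ when $L\ge d$.

In both cases there is $d>0$ such that $\he[c(Y/L)]\le\exp(-2\kappa'/(L+d)^2)$ for $L\ge d$. For arbitrary $L$, apply this to an interval of length $L+d$ containing the given one, and take $D=2d$.
\end{proof}

\subsection{Viable functions}

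If $f$ is viable and $g-f$ is bounded below, then $g$ is clearly viable. We need two further facts.

\begin{lemma}\label{lem_viable}
\textup{(i)} Let $f$ be viable and $L_0>0$. For all large $c$, the recursion $\ell_n=c+f(n)-\kappa\sum_{i<n}\ell_i^{-2}$ satisfies $\ell_n\ge L_0$ for every $n$.

\textup{(ii)} If $f(n)=o((n\log n)^{1/3})$ and $n\mapsto f(n)+2\log(n+1)$ is viable, then $f$ is viable.
\end{lemma}

\begin{proof}
(i) Let $(\tilde\ell_n)$ satisfy \eqref{viable}, with supremum $c_0$. If $c\ge c_0+L_0$, induction on $n$ gives $\ell_n\ge\tilde\ell_n+L_0$.

(ii) Let $(\ell_n)$ satisfy \eqref{viable} for $f(n)+2\log(n+1)$, and set $m_n=\ell_n+\log(n+1)$. Then $m_n^3=o(n\log n)$. By convexity,
\[
n\,(\ell_n^{-2}-m_n^{-2})\ge\frac{2n\log(n+1)}{m_n^3}\longrightarrow\infty.
\]
Hence $\kappa\sum_{i<n}(\ell_i^{-2}-m_i^{-2})\ge3\log(n+1)$ for large $n$, and $(m_n)$ satisfies \eqref{viable} for $f$.
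\end{proof}

\subsection{The differential equation in logarithmic time}

Put $s=\log t$, and write a positive function $\ell$ in the form
\begin{equation}\label{ell_w}
\ell(t)=bt^{1/3}\big(1+w(s)\big),\qquad w>-1.
\end{equation}
Since $\kappa=b^3/6$, we find
\begin{equation}\label{ode}
\ell'(t)+\frac{\kappa}{\ell(t)^2}=bt^{-2/3}\Big(\frac12+w'(s)+\Lambda(w(s))\Big),
\end{equation}
where
\[
\Lambda(w):=\frac{1+w}3+\frac1{6(1+w)^2}-\frac12=\frac{w^2(3+2w)}{6(1+w)^2}.
\]
On $(-1,\infty)$, the function $\Lambda$ is bounded below by a positive constant outside any neighborhood of $0$. Also $\Lambda(w)=w^2/2+O(|w|^3)$ near $0$, and $\Lambda(w)\le w^2/2$ for $w\ge0$.

The function $1/\Pi_j$ is the derivative of the $j$-th iterated logarithm. So $\int^\infty\dd s/\Pi_j=\infty$, and $\Pi_j'/\Pi_j=P_j$, where $P_j:=\sum_{i\le j}1/\Pi_i$. It follows that $P_k'=-\sum_{i\le j\le k}1/(\Pi_i\Pi_j)$, that is,
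\begin{equation}\label{riccati}
P_k'+\tfrac12P_k^2=-\tfrac12Q_{k,1}.
\end{equation}
It also follows that $Q_{k,\gamma}'=O(s^{-3})$, so
\begin{equation}\label{fprime}
f_{k,\gamma}'(t)=bt^{-2/3}\Big(\frac12-\frac12Q_{k,\gamma}(s)+O(s^{-3})\Big).
\end{equation}
We will often use that $s^{-3}=o(\Pi_j(s)^{-2})$ for every $j$.

\section{Upper bound for the survival probability}\label{sec_upper}

\subsection{Splitting along a second barrier}

For use in Section \ref{sec_example}, we allow the reproduction to be thinned. Let $\varepsilon_n\ge0$ and $E_n=\sum_{i<n}\varepsilon_i$. Consider a branching random walk in which generation $n$ reproduces according to a point process of intensity $\ee^{-\varepsilon_n}\mu$. The left-hand side of \eqref{m21} depends only on the intensities, so \eqref{m21} holds for this process with an extra factor $\ee^{-E_n}$ on the right. The original process has $E_n=0$.

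We say \emph{$\kappa'$-viable} when $\kappa$ is replaced by $\kappa'$ in \eqref{viable}.

\begin{proposition}\label{prop_upper}
Let $\kappa'$ be as in Lemma \ref{lem_L2}, and let $\varphi$ be a barrier. If
\[
n\mapsto\varphi(n)-E_n+2\log(n+1)
\]
is not $\kappa'$-viable, then almost surely no infinite path of this process stays below $\varphi$.
\end{proposition}

\begin{proof}
Take $D$ from Lemma \ref{lem_L2}, and let $c>D+1$. Define recursively
\[
\chi_n=\kappa'\sum_{i<n}\ell_i^{-2},\qquad
\ell_n=c+\varphi(n)-E_n+2\log(n+1)-\chi_n,
\]
up to the first index $\tau$ with $\ell_\tau\le D+1$. Then $\tau\ge1$, and $\tau<\infty$ by hypothesis. For $n\le\tau$, the second barrier is
\[
\psi_n:=\varphi(n)-\ell_n+D+1=D+1-c+E_n+\chi_n-2\log(n+1).
\]
We have $\psi_0<0$ and $\psi_\tau\ge\varphi(\tau)$. So a path below $\varphi$ has a first time $j\in\{1,\dots,\tau\}$ with $V(u_j)\le\psi_j$. By the many-to-one formula, the survival probability is at most $\sum_{j=1}^\tau R_j$, where
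\[
R_j:=\ee^{-E_j}\,\he\big[\ee^{S_j};\ \psi_i<S_i\le\varphi(i)\ \forall i<j,\ S_j\le\psi_j\big].
\]

For $i<\tau$, the interval $I_i=[\psi_i,\varphi(i)+1]$ has length $\ell_i-D$. On the event in $R_j$, every $x\in[0,1]$ satisfies $x+S_i\in I_i$ for $i<j$, and $x+S_j\le\psi_j+1$. Let $h_0=\ind_{[0,1]}$, which vanishes outside $I_0$, and let $h_i=\ind_{I_i}Th_{i-1}$. Averaging over $x\in[0,1]$ and using the Cauchy--Schwarz inequality, we get
\[
R_j\le\ee^{-E_j}\int_{-\infty}^{\psi_j+1}\ee^y\,Th_{j-1}(y)\dd y\le\ee^{-E_j+\psi_j+1}\,\|Th_{j-1}\|.
\]
Lemma \ref{lem_L2}, applied $j$ times, gives $\|Th_{j-1}\|\le\ee^{-\chi_j}$. Thus $R_j\le\ee^{D+2-c}(j+1)^{-2}$, and the survival probability is at most $\ee^{D+2-c}$. Now let $c\to\infty$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop_necessary}]
By Lemma \ref{lem_Z}, $\he[|X|^3]<\infty$. Apply Proposition \ref{prop_upper} with $\kappa'=\kappa$ and $E_n=0$, and then Lemma \ref{lem_viable}(ii).
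\end{proof}

\subsection{Barriers that are not viable}

\begin{lemma}\label{lem_notviable}
Let $k\ge1$ and $\gamma>1$. If $f(n)\le f_{k,\gamma}(n)$ for all large $n$, then $f$ is not viable.
\end{lemma}

\begin{proof}
Suppose that $(\ell_n)$ satisfies \eqref{viable}. Adding $1$ to each term, we may assume $\ell_n\ge1$. Let $\chi$ be the linear interpolation of $n\mapsto\kappa\sum_{i<n}\ell_i^{-2}$. There is $c$ such that $\ell_n+\chi(n)\le f_{k,\gamma}(n)+c$ for large $n$. Set
\[
\ell(t):=f_{k,\gamma}(t)+c+\kappa-\chi(t).
\]
Since $f_{k,\gamma}$ is eventually increasing and $\chi'\le\kappa$, we have $\ell\ge\ell_n$ on $[n,n+1]$ for large $n$. Hence $\ell'+\kappa/\ell^2\le f_{k,\gamma}'$ at all large non-integer times.

Define $w$ by \eqref{ell_w}. It is continuous and piecewise $C^1$. By \eqref{ode} and \eqref{fprime},
\begin{equation}\label{ineq_w}
w'+\Lambda(w)\le-\tfrac12Q_{k,\gamma}+O(s^{-3})<0\qquad\text{for large }s.
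\end{equation}
So $w$ is eventually strictly decreasing. Its limit is $0$, for otherwise $w'$ would stay below a negative constant, contradicting $w>-1$. For large $s$ we therefore have $w>0$ and $w'\le-w^2/4$, which gives $w=O(1/s)$. Consequently $\Lambda(w)=w^2/2+O(s^{-3})$. With $\delta=(\gamma-1)/2$, inequality \eqref{ineq_w} now yields
\[
w'+\tfrac12w^2\le-\tfrac12Q_{k,1}-\frac{\delta}{2\Pi_k^2}\qquad\text{for large }s.
\]

Write $w=P_k+z/\Pi_k$. By \eqref{riccati} and $\Pi_k'=P_k\Pi_k$, the left-hand side equals $-\frac12Q_{k,1}+z'/\Pi_k+z^2/(2\Pi_k^2)$. Therefore $z'\le-(z^2+\delta)/(2\Pi_k)$, that is,
\[
\Big(\arctan\frac z{\sqrt\delta}\Big)'\le-\frac{\sqrt\delta}{2\Pi_k}.
\]
This is impossible, because $\arctan$ is bounded and $\int^\infty\dd s/\Pi_k=\infty$.
\end{proof}

\begin{proof}[Proof of extinction in Theorem \ref{thm_expansion}]
Let $1<\gamma'<\gamma$. By \eqref{expansion}, $\varphi(n)\le f_{k,\gamma'}(n)$ for large $n$. So $\varphi$ is not viable, and $p(\varphi)=0$ by Proposition \ref{prop_necessary}.
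\end{proof}

\begin{proof}[Proof that $p_a=0$ for $a<a_c$]
This is Jaffuel's upper bound, which needs neither \eqref{H2} nor \eqref{H3}. Choose $\kappa'<\kappa$ with $a<\frac32(6\kappa')^{1/3}$. Lemma \ref{lem_notviable} is deterministic, so it holds with $\kappa'$ and $\frac32(6\kappa')^{1/3}$ in place of $\kappa$ and $a_c$. Hence $an^{1/3}+2\log(n+1)$ is not $\kappa'$-viable, and Proposition \ref{prop_upper} applies.
\end{proof}

\section{Lower bound for the survival probability}\label{sec_lower}

In this section we assume $\he[Z^2]<\infty$.

\subsection{Strategy}

We look for functions that lie below the survival probability and are propagated by its recursion. In a strip of width $L$ moving at speed $\kappa/L^2$, the natural candidate is a small multiple of $\ee^{-x}L\sin(\pi x/L)$. We add three terms to the sine. A constant absorbs the error in Taylor's formula and the motion of the strip. A convex term does the same near the lower end of the strip. A second convex term absorbs the nonlinearity.

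These terms widen the strip by an amount of order
\[
M(L):=\he\big[Z\min(Z,L)^2\big].
\]
Note that $M(L)\ge1$ for $L\ge1$, and that $M$ is bounded under \eqref{H3}. Given a constant $K\ge1$, call a pair $(L,B)$ \emph{good} if
\[
L\ge1\qquad\text{and}\qquad KM(L)\le B\le L/K.
\]
All our survival results follow from the next statement.

\begin{proposition}\label{prop_lower}
There is $K\ge1$, depending only on the law of $\Xi$, with the following property. Let $(\ell_n,B_n)_{n\in\bN}$ be good pairs such that, with $v_n=\kappa/\ell_n^2$,
\begin{equation}\label{slow}
\ell_{n+1}\ge\ell_n-v_n,\qquad B_n\le B_{n+1}\le B_n+v_n.
\end{equation}
Then $p(\varphi)>0$ for every barrier $\varphi$ such that
\[
\sup_n\Big(\ell_n+\sum_{i<n}v_i+2B_n-\varphi(n)\Big)<\infty.
\]
\end{proposition}

In the proof, $K$ is increased finitely many times, always in terms of the law of $\Xi$ only. For a good pair and $v=\kappa/L^2$, we have
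\begin{equation}\label{sizes}
B\ge K,\qquad L\ge K^2,\qquad vL\le\kappa/K^2,\qquad vB^2\le\kappa/K^2.
\end{equation}
In particular, we may assume that $v\le1$, $B\ge2$ and $L+2B\le2(L-v)$.

\subsection{Construction of the subsolution}

\emph{The sine.} Let $F$ be the $C^1$ function equal to $\theta$ for $\theta\le0$, equal to $\sin\theta$ on $[0,4\pi/3]$, and affine with slope $-1/2$ on $[4\pi/3,\infty)$. Put
\[
F_L(y):=\frac L\pi F\Big(\frac{\pi y}L\Big).
\]
The function $F(\theta)-\theta F'(\theta)$ vanishes for $\theta\le0$ and increases to $\pi$ on $[0,\pi]$. It decreases to $2\pi/3-\sqrt3/2>0$ on $[\pi,4\pi/3]$ and is constant afterwards. Also $F'\le-1/2$ on $[\pi,\infty)$. Hence
\begin{equation}\label{F_prop}
|F_L'|\le1,\qquad0\le\partial_LF_L\le1,\qquad F_L(y)\le y,\qquad F_L(y)\le-\frac{y-L}2\ \text{ for }y\ge L.
\end{equation}

The second derivative $F''=-\ind_{[0,4\pi/3]}\sin$ is bounded by $1$, and is $1$-Lipschitz on $(-\infty,4\pi/3)$. Since $\pi/3>1$, we get $|F''(\theta+h)-F''(\theta)|\le2|h|$ for $\theta\le\pi+1/2$ and almost every $h$. So if $\pi y/L\le\pi+1/2$, the second order Taylor remainder of $F_L(y+X)$ is at most $\pi^2|X|^3/(3L^2)$ in absolute value. We use this when $|X|\le L$. When $|X|>L$, we use $F_L(y+X)\ge F_L(y)+XF_L'(y)-2|X|$. With $\sigma_L^2:=\he[X^2;|X|\le L]$, this gives
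\begin{equation}\label{taylor}
\he[F_L(y+X)]\ge F_L(y)+\frac{\sigma_L^2}2F_L''(y)-\frac{4M(L)}{L^2}
\qquad\text{if }\frac{\pi y}L\le\pi+\frac12.
\end{equation}

\emph{The convex terms.} Let $\beta:=\frac12\he[\min(X_-,1)^2]$, which is positive. Let $G$ be convex, with a bounded Lipschitz derivative, and suppose that $G''\ge c\ge0$ almost everywhere on $[x-1,x]$. Then $G(x+X)-G(x)-XG'(x)\ge\frac c2\min(X_-,1)^2$, and so
\begin{equation}\label{convex}
\he[G(x+X)]\ge G(x)+\beta c.
\end{equation}

The first convex term is
\[
J_B(x):=\tfrac18\big(\sqrt{x^2+B^2}-x\big).
\]
It is positive, decreasing in $x$ and increasing in $B$. Moreover,
\begin{equation}\label{J_prop}
J_B(x)\le\frac B8+\frac{x_-}4,\qquad J_B''\ge\frac1{24B}\ \text{ on }[0,B].
\end{equation}

For the second, let $\eta\in(0,1]$ and define the nonincreasing function
\[
\rho(x):=\he\Big[\sup_{z\ge x}\,(z+Z)\min\big(1,\eta\ee^{Z-z/2}\big)\Big],\qquad x\ge0.
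\]
For $z\ge4Z$ we have $(z+Z)\ee^{Z-z/2}\le\frac54z\ee^{-z/4}\le4\ee^{-z/8}$. So the supremum is at most
\begin{equation}\label{domination}
5Z\ind_{\{x<4Z\}}+4\ee^{-x/8}.
\end{equation}
This bound is integrable for $\dd x\otimes\hp$, and the supremum tends to $0$ with $\eta$. By dominated convergence, we can fix $\eta$ so that $\int_0^\infty\rho\le\beta/4$. Since $\rho$ is nonincreasing, we then have $z\rho(z)\le\beta/4$ for all $z\ge0$. Set
\[
U_L(x):=\frac1\beta\int_0^{2L}(z-x)_+\,\rho(z)\dd z.
\]
This function is nonnegative, convex, nonincreasing in $x$ and nondecreasing in $L$. We have $U_L''=\rho/\beta$ almost everywhere on $(0,2L)$. For $L\ge1$, the bound \eqref{domination} gives $\beta U_L(0)\le40M(L)+256\le296M(L)$. Take $K\ge8\cdot296/\beta$. Then for a good pair and $v=\kappa/L^2$,
\begin{equation}\label{U_prop}
U_L(x)\le\frac B8+\frac{x_-}4\ \text{ for }x\in\R,\qquad U_{L-v}(x)\ge U_L(x)-v\ \text{ for }x\ge0.
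\end{equation}

\emph{The subsolution.} For a good pair $(L,B)$, define
\[
H_{L,B}(x):=F_L(x-B)+\frac B4+J_B(x)+U_L(x),\qquad
g_{L,B}(x):=\eta\,\ee^{-x}H_{L,B}(x)_+.
\]
By \eqref{J_prop} and \eqref{U_prop}, $H_{L,B}(x)\le F_L(x-B)+B/2+x_-/2$. With \eqref{F_prop}, this shows that
\begin{equation}\label{H_prop}
H_{L,B}(x)\le x_+\ \text{ for all }x,\qquad H_{L,B}\le0\ \text{ outside }(B/2,\,L+2B).
\end{equation}
In particular $0\le g_{L,B}\le1$. Also $g_{L,B}(B)>0$.

\subsection{Estimate over one generation}

In the next two lemmas, $(L,B)$ and $(L',B')$ are good pairs, $v=\kappa/L^2$, and
\[
L'\ge L-v,\qquad B\le B'\le B+v.
\]
There is no upper bound on $L'-L$. This is what allows the barrier to jump.

\begin{lemma}\label{lem_linear}
If $K$ is large enough and $H_{L,B}(x)>0$, then
\[
\he[H_{L',B'}(x-v+X)]-\rho(x)\ge\ee^{-v}H_{L,B}(x).
\]
\end{lemma}

\begin{proof}
Write $H=H_{L,B}(x)$ and $y=x-B$. By \eqref{H_prop}, we have $1<x<2(L-v)$ and $y<L+B$. By \eqref{F_prop} and the monotonicity properties of $J$ and $U$, for every $z\in\R$,
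\begin{equation}\label{compare}
H_{L',B'}(z-v)\ge F_L(z-B)-3v+\frac B4+J_B(z)+U_{L-v}(z).
\end{equation}
We take $z=x+X$ and bound the expectation of each term.

For $K\ge2\pi$ we have $\pi y/L\le\pi+1/2$, so \eqref{taylor} applies. In this range,
\[
\frac{\sigma^2}2F_L''(y)=-vF_L(y)\ind_{\{y\ge0\}}\le vB,
\]
where the inequality uses $F_L\ge-B$ on $[0,L+B]$. Hence
\[
\he[F_L(y+X)]\ge F_L(y)-vF_L(y)\ind_{\{y\ge0\}}-vB\Big(1-\frac{\sigma_L^2}{\sigma^2}\Big)-\frac{4vM(L)}\kappa.
\]
By \eqref{convex}, \eqref{J_prop}, \eqref{U_prop} and the monotonicity of $\rho$,
\[
\he[J_B(x+X)]\ge J_B(x)+\frac\beta{24B}\ind_{\{y<0\}},\qquad
\he[U_{L-v}(x+X)]\ge U_L(x)-v+\rho(x).
\]
Since $B\ge K$, $M(L)\le B/K$ and $L\ge K^2$, we can take $K$ so large that
\[
4+B\Big(1-\frac{\sigma_L^2}{\sigma^2}\Big)+\frac{4M(L)}\kappa\le\frac B8
\]
for all good pairs. Inserting these bounds in \eqref{compare}, we obtain
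\begin{equation}\label{total}
\he[H_{L',B'}(x-v+X)]-\rho(x)\ge H-vF_L(y)\ind_{\{y\ge0\}}+\frac\beta{24B}\ind_{\{y<0\}}-\frac{vB}8.
\end{equation}

Suppose that $y<0$. By \eqref{sizes}, $vB/8\le\beta/(24B)$ for large $K$. The right-hand side of \eqref{total} is then at least $H\ge\ee^{-v}H$.

Suppose that $y\ge0$. Since $F_L(y)\le H-B/4$, the right-hand side of \eqref{total} is at least $(1-v)H+vB/8$. We have $H\le x\le2L$, so $vH/2\le vL\le B/8$ for large $K$. The right-hand side is therefore at least $(1-v+v^2/2)H\ge\ee^{-v}H$.
\end{proof}

The constant $K$ is now fixed.

\begin{lemma}\label{lem_nonlinear}
For every $x\in\R$,
\[
\e\Big[1-\prod_{|u|=1}\big(1-g_{L',B'}(x-v+\xi_u)\big)\Big]\ge g_{L,B}(x).
\]
\end{lemma}

\begin{proof}
We may assume that $H_{L,B}(x)>0$, so that $x>1$. Let $\Sigma:=\sum_{|u|=1}g_{L',B'}(x-v+\xi_u)$, which is a function of $\Xi$. The random variable in the statement is at least
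\[
1-\ee^{-\Sigma}\ge\Sigma\,\big(1-\min(1,\Sigma)\big).
\]
By \eqref{tilt}, the expectation of the right-hand side equals
\begin{equation}\label{tilted}
\eta\,\ee^{v-x}\,\he\Big[H_{L',B'}(x-v+X)_+\big(1-\min(1,\Sigma)\big)\Big].
\end{equation}
By \eqref{H_prop}, $H_{L',B'}(x-v+X)_+\le x+Z$. Since $v\le1<x$ and $x\ee^{-x}\le\ee^{-x/2}$, we also have
\[
\Sigma\le\eta\,\ee^{1-x}\sum_{|u|=1}\big(x+(\xi_u)_+\big)\ee^{-\xi_u}\le\eta\,x\ee^{1-x}W_*\le\eta\,\ee^{Z-x/2}.
\]
Hence $\he[H_{L',B'}(x-v+X)_+\min(1,\Sigma)]\le\rho(x)$. So \eqref{tilted} is at least
\[
\eta\,\ee^{v-x}\big(\he[H_{L',B'}(x-v+X)]-\rho(x)\big),
\]
which is at least $g_{L,B}(x)$ by Lemma \ref{lem_linear}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop_lower}]
Put $\chi_n=\sum_{i<n}v_i$ and $\varphi_0(n)=\ell_n+\chi_n+2B_n$. By \eqref{slow}, $\varphi_0$ is nondecreasing. The function $G_n(x):=g_{\ell_n,B_n}(x-\chi_n)$ takes values in $[0,1]$ and vanishes for $x\ge\varphi_0(n)$.

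For $n\le m$, consider an individual of generation $n$ located at $x$. Let $q_{n,m}(x)$ be the probability that she starts a line of descent which stays below $\varphi_0$ in generations $n,\dots,m$. This is nonincreasing in $x$. We have $q_{m,m}=\ind_{(-\infty,\varphi_0(m)]}\ge G_m$ and, for $n<m$,
\[
q_{n,m}(x)=\ind_{\{x\le\varphi_0(n)\}}\,\e\Big[1-\prod_{|u|=1}\big(1-q_{n+1,m}(x+\xi_u)\big)\Big].
\]
By Lemma \ref{lem_nonlinear} and backward induction, $q_{n,m}\ge G_n$ for all $n\le m$. Therefore
\[
q_{0,m}(0)\ge q_{0,m}(B_0)\ge G_0(B_0)>0.
\]
This bound does not depend on $m$, and $\cT$ is locally finite. By K\"onig's lemma, $p(\varphi_0)>0$.

Now choose $c>0$ with $\varphi_0\le\varphi+c$. Since $\hp(X<0)>0$, there is $\varepsilon>0$ with $\mu((-\infty,-\varepsilon])>0$. Fix an integer $m\ge c/\varepsilon$. With positive probability, some individual $u$ of generation $m$ satisfies $V(u_i)\le-i\varepsilon\le\varphi(i)$ for all $i\le m$. Given the first $m$ generations, with probability at least $p(\varphi_0)$ she starts an infinite path along which
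\[
V(u_{m+i})\le-c+\varphi_0(i)\le-c+\varphi_0(m+i)\le\varphi(m+i)\qquad\text{for all }i\ge1.
\]
Hence $p(\varphi)>0$.
\end{proof}

\subsection{Choice of $\ell$ and $B$}\label{sec_choice}

\begin{proof}[Proof of Proposition \ref{prop_sufficient}]
Take $B_n=B:=K\he[Z^3]$, which is finite by Lemma \ref{lem_Z}. The pair $(L,B)$ is good for every $L\ge KB$. Lemma \ref{lem_viable}(i) provides $c$ and numbers $\ell_n\ge KB$ such that $\ell_n+\sum_{i<n}v_i=c+\varphi(n)$. Since $\varphi$ is nondecreasing, $\ell_{n+1}\ge\ell_n-v_n$. So Proposition \ref{prop_lower} applies.
\end{proof}

For explicit barriers, a continuous form of Proposition \ref{prop_lower} is more convenient.

\begin{corollary}\label{cor_continuous}
Let $n_0\in\bN$, and let $\ell$, $B$ and $f$ be locally Lipschitz on $[n_0,\infty)$, with $\ell$ and $B$ nondecreasing. Suppose that $(\ell(n),B(n))$ is good and $B(n+1)-B(n)\le\kappa/\ell(n)^2$ for all $n\ge n_0$. Suppose also that
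\[
\ell'+\frac\kappa{\ell^2}+2B'\le f'\qquad\text{almost everywhere}.
\]
Then $p(\varphi)>0$ for every barrier such that $\varphi(n)\ge f(n)$ for large $n$.
\end{corollary}

\begin{proof}
Take $\ell_n=\ell(\max(n,n_0))$ and $B_n=B(\max(n,n_0))$. These satisfy \eqref{slow}. Since $\ell$ is nondecreasing, $\sum_{i<n}\ell_i^{-2}\le\int_{n_0}^n\ell^{-2}+O(1)$. Integrating the differential inequality gives $\ell_n+\sum_{i<n}v_i+2B_n\le f(n)+O(1)$.
\end{proof}

\begin{proof}[Proof of survival in Theorem \ref{thm_expansion}]
Let $\gamma\le1$ and $f=f_{k+1,1/2}$. By \eqref{expansion}, $\varphi(n)\ge f(n)$ for large $n$. Take $B=K\he[Z^3]$, and define $\ell$ by \eqref{ell_w} with $w=P_{k+1}$. For large $t$, the function $\ell$ is increasing and $(\ell(t),B)$ is good. By \eqref{ode}, \eqref{riccati}, \eqref{fprime} and $\Lambda(w)\le w^2/2$,
\[
\ell'+\frac\kappa{\ell^2}\le bt^{-2/3}\Big(\frac12-\frac12Q_{k+1,1}(s)\Big)\le f'(t)\qquad\text{for large }t.
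\]
Corollary \ref{cor_continuous} gives $p(\varphi)>0$.
\end{proof}

\begin{proof}[Proof of survival in Theorem \ref{thm_critical}(i)]
Here $M$ may be unbounded, so we let $B$ grow. We have
\[
M(L)=\int_0^LM'(r)\dd r,\qquad M'(r):=2r\,\he[Z;Z>r]\le2\he[Z^2;Z>r].
\]
So $M'(r)\to0$ and $M(L)=o(L)$. Also $M(\lambda L)\le\lambda^2M(L)$ for $\lambda\ge1$. Put $K_1=K\max(1,2b)^2$ and
\[
B(t):=K_1M(t^{1/3}),\qquad\varepsilon(s):=\frac{2K_1}{3b}M'(\ee^{s/3}).
\]
Then $2B'(t)=bt^{-2/3}\varepsilon(s)$ almost everywhere, and $\varepsilon(s)\to0$.

Let $w\ge0$ be locally Lipschitz, with $w\to0$ and $w'\to0$, and define $\ell$ by \eqref{ell_w}. For large $t$, the function $\ell$ is increasing and $KM(\ell(t))\le B(t)\le\ell(t)/K$. Moreover $B(n+1)-B(n)=o(n^{-2/3})$, which is eventually less than $\kappa/\ell(n)^2$. So only the differential inequality of Corollary \ref{cor_continuous} remains to be checked. By \eqref{ode},
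\begin{equation}\label{last}
\ell'+\frac\kappa{\ell^2}+2B'\le bt^{-2/3}\Big(\frac12+w'+\frac{w^2}2+\varepsilon\Big).
\end{equation}
Recall that $b/2=a_c/3$. The choice $w=0$ already shows that
\begin{equation}\label{supercritical}
\he[Z^2]<\infty\quad\Longrightarrow\quad p_a>0\ \text{ for all }a>a_c.
\end{equation}

Under \eqref{H2} we have $\he[Z^2\log Z]<\infty$, and therefore
\[
\int_s^\infty M'(\ee^{r/3})\dd r=6\,\he\big[Z(Z-\ee^{s/3})_+\big]\le\frac{18}s\,\he\big[Z^2\log Z;\ \log Z>s/3\big]=o(1/s).
\]
Choose
\[
w(s):=\frac1s+\int_s^\infty\varepsilon(r)\dd r.
\]
Then $w\sim1/s$ and $w'+\varepsilon=-1/s^2$, so $w'+w^2/2+\varepsilon<0$ for large $s$. The right-hand side of \eqref{last} is then at most $\frac b2t^{-2/3}$, which is the derivative of $a_ct^{1/3}$. Corollary \ref{cor_continuous} gives $p_{a_c}>0$.
\end{proof}

\section{Extinction at the critical value}\label{sec_example}

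We prove Theorem \ref{thm_critical}(ii). The idea is that very large families contribute to the mean number of children, but are too rare to occur below the barrier.

\subsection{The reproduction law}

With $c_0$ a normalizing constant, let $N$ have the law
\[
\p(N=j)=c_0\,\frac{\log\log\log j}{j^2(\log j)^3(\log\log j)^2},\qquad j\ge16.
\]
Its mean $m$ is finite and greater than $1$. Put $\sigma^2=2\log m$. Given $N$, let the displacements be independent Gaussian variables with mean $\sigma^2$ and variance $\sigma^2$. Then $\ee^{-x}\mu(\mathrm dx)$ is the centered Gaussian law of variance $\sigma^2$, so \eqref{boundary} holds.

We have $\log_+W\le\log N+\log_+(W/N)$. The last term has an exponential moment under $\hp$, because
\[
\he[W/N]=\e[W^2/N]\le\e\Big[\sum_{|u|=1}\ee^{-2\xi_u}\Big]<\infty.
\]
Since $\hp(N=j)=j\,\p(N=j)/m$, we also have, for $0<\alpha<1$,
\[
\he\big[(\log N)^2(\log\log N)^\alpha\big]=\frac{c_0}m\sum_{j\ge16}\frac{\log\log\log j}{j\log j\,(\log\log j)^{2-\alpha}}<\infty.
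\]
This proves the moment condition of Theorem \ref{thm_critical}(ii). By Lemma \ref{lem_Z} and \eqref{supercritical}, $p_a>0$ for all $a>a_c$.

\subsection{Removing the large families}

Fix a large integer $r$, and let $x_i=2a_c(i+r)^{1/3}$. Call an individual of generation $i$ \emph{exceptional} if she has more than $\ee^{x_i}$ children. By \eqref{m21}, the expected number of individuals of generation $i$ below $a_ci^{1/3}$ is at most $\ee^{a_ci^{1/3}}$. Each of them is exceptional with probability at most $m\ee^{-x_i}$. So the probability that some individual below the barrier is exceptional is at most
\[
\delta_r:=m\sum_{i\ge0}\ee^{-a_c(i+r)^{1/3}},
\]
and $\delta_r\to0$ as $r\to\infty$.

Now delete all the descendants of exceptional individuals. In the resulting process, generation $i$ reproduces with intensity $\ee^{-\varepsilon_i}\mu$, where
\[
\varepsilon_i=-\log\Big(1-\frac{\e[N;N>\ee^{x_i}]}m\Big)\ge\frac{\e[N;N>\ee^{x_i}]}m.
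\]
Summing over $\ee^x<j\le\ee^{2x}$ gives $\e[N;N>\ee^x]\ge c_1\log\log x/(x\log x)^2$ for large $x$, with $c_1>0$. The sequence $(\varepsilon_i)$ is nonincreasing. So for some $c_2>0$ and all large $n$,
\[
E_n\ge n\varepsilon_n\ge c_2\,\frac{n^{1/3}\log\log n}{\log^2n}.
\]
It follows that $a_cn^{1/3}-E_n+2\log(n+1)\le f_{1,2}(n)$ for large $n$. By Lemma \ref{lem_notviable}, the left-hand side is not viable.

Since $X$ is Gaussian, Proposition \ref{prop_upper} applies with $\kappa'=\kappa$. Almost surely, the thinned process has no infinite path below $a_cn^{1/3}$. Hence $p_{a_c}\le\delta_r$ for every large $r$, and $p_{a_c}=0$. Since $p_a$ is nondecreasing in $a$, this proves Theorem \ref{thm_critical}(ii).\qed

\appendix
\section{Extension to branching Brownian motion}\label{app_bbm}

\begin{proof}[Proof of Corollary \ref{cor_bbm}]
Particles move as standard Brownian motions and split in two at rate $1$. Give a particle located at $x$ at time $t$ the position $V=2t-\sqrt2\,x$. At integer times this is a branching random walk satisfying \eqref{boundary}, with $\e[N]=\ee$, $\e[W^2]<\infty$, $\sigma^2=2$ and $a_c=\sqrt2A_c$. Staying above $g$ means that $V$ stays strictly below
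\[
h(t):=2t-\sqrt2\,g(t)=f_{k,\gamma}(t)+O\big(t^{1/3}/\log^3t\big),\qquad h(0)>0.
\]
If $\gamma>1$, Theorem \ref{thm_expansion} for the barrier $h(n)_+$ gives $\nu(g)=0$.

Let $\gamma\le1$. The barrier $\varphi(n):=(\min_{[n,n+1]}h-n^{1/4})_+$ satisfies \eqref{expansion}, so $p(\varphi)>0$. Consider the particles alive at time $n+1$ whose ancestral path satisfies $V(n)\le\varphi(n)$ and $\max_{[n,n+1]}V>V(n)+n^{1/4}$. For $n\ge16$, their expected number is at most
\[
\ee^{\varphi(n)+1}\exp\big(-(n^{1/4}-2)^2/4\big),
\]
which is summable. By the Borel--Cantelli lemma, with positive probability some line of descent satisfies $V(t)\le h(t)$ for all large $t$. So there is $c>0$ such that, with positive probability, some line satisfies $V<h+c$ on $[1,\infty)$.

By the branching property at time $1$, there is $x\in\R$ such that a single particle with $V(1)=x$ starts such a line with positive probability. By translation, a particle with $V(1)\le x-c$ starts a line with $V<h$ on $[1,\infty)$ with at least that probability. Finally, $h$ is continuous and $h(0)>0$. So with positive probability the initial particle does not branch before time $1$, stays strictly below $h$ on $[0,1]$, and has $V(1)\le x-c$. Hence $\nu(g)>0$.
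\end{proof}

\end{document}
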